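# The strength of Rosenthal's ℓ₁ theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal's ℓ₁ theorem is the weak Bolzano–Weierstraß principle for arbitrary Banach spaces. We show that it is incomparable with ACA₀. It is provable in ATR₀ and false in the ω-model of hyperarithmetic sets. Nevertheless it is Π¹₂-conservative over ACA₀, and it holds in an ω-model of WKL₀ that omits the halting problem. The same results hold for the Banach space form of the Bourgain–Fremlin–Talagrand theorem.

## 1. Introduction

Which set existence axioms does weak compactness require? We study this question for two basic theorems about separable real Banach spaces.

- **ROS** (Rosenthal [15]). Every bounded sequence has a weakly Cauchy subsequence or a subsequence equivalent to the unit vector basis of ℓ₁.
- **BFT** (Rosenthal [16]; Bourgain, Fremlin and Talagrand [2]). If a bounded sequence has no ℓ₁-subsequence, then each of its weak cluster points is the weak limit of a subsequence.

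### Previous results

In Hilbert space, the existence of weak cluster points is equivalent to ACA₀. Kreuzer [12], building on work of Kohlenbach, showed that a Turing degree computes weak cluster points of all computable bounded sequences exactly when it lies above 0″. For the space ℝ, he showed that ROS is equivalent to the cohesive principle plus BΣ⁰₂ [11]. Freund, Pischke and Uftring [5] recently extended this to a large part of one-dimensional analysis. Humphreys and Simpson [8] showed that the existence of weak-∗ closures needs Π¹₁ comprehension.

For general spaces, Debs's effective Bourgain–Fremlin–Talagrand theorem [3] gives hyperarithmetic weakly Cauchy subsequences when there is no ℓ₁-subsequence; see also Gregoriades [6]. The usual proofs of ROS use the open Ramsey theorem, which is equivalent to ATR₀ [17, V.9]. I know of no earlier lower bound beyond the one-dimensional one, and of no conservation theorem for ROS.

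### New results

The usual proofs suggest that ROS should be equivalent to ATR₀. It is not.

**Theorem A.** *Let P be ROS, BFT, or their conjunction.*

1. *P is false in the ω-models ARITH and HYP of arithmetical and hyperarithmetic sets. So P is not provable in ACA₀, nor even in Σ¹₁-DC with full induction.*
2. *ATR₀ proves P.*
3. *ACA₀ + P is Π¹₂-conservative over ACA₀.*
4. *WKL₀ + IΣ⁰₂ + P is Π¹₁-conservative over RCA₀ + IΣ⁰₂, and has an ω-model that omits 0′.*

Thus P and ACA₀ are incomparable, even over WKL₀, and ACA₀ + P lies strictly between ACA₀ and ATR₀. In particular P is equivalent to none of the "Big Five" systems. By (1) and (3), it is not equivalent over ACA₀ to any set of Π¹₂ sentences. Part (3) cannot be improved to Π¹₃, since ROS is itself Π¹₃.

The counterpart of Kreuzer's theorem on 0″ is the following.

**Theorem B.**

1. *For every computable ordinal α there are a computable Banach space C(K), with K countable and compact, and a computable bounded sequence in it with no weakly Cauchy subsequence computable in $0^{(\alpha)}$. This space contains no copy of ℓ₁.*
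2. *Let C be a noncomputable set. Every bounded sequence with no ℓ₁-subsequence, computable or not, has a weakly Cauchy subsequence whose index set does not compute C.*

The forcing behind A(3) and A(4) is a form of Dorais's $F_\sigma$-Mathias forcing [4]. Its preservation and absoluteness properties are due to him, and we reprove what we need. The new point is that the generic set gives a subsequence that is Cauchy under all functionals, *including those added by the forcing*. Principles below ATR₀ that fail in HYP were previously found in the theory of Borel sets [1].

## 2. Preliminaries

We follow Simpson [17]. Inside a model, "finite" means finite in the sense of the model. A *functional* is a linear functional of norm at most 1. Subsequences are given by infinite index sets.

Let $(x_n)$ be a bounded sequence.

- It is an *ℓ₁-sequence* if there is $\delta>0$ with $\|\sum a_nx_n\|\ge\delta\sum|a_n|$ for all finite rational sequences $(a_n)$.
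- It is *weakly Cauchy* if $(f(x_n))$ is Cauchy for every functional $f$. No rate is required.
- A point $x$ is a *weak cluster point* if, for all functionals $f_1,\dots,f_k$ and all $\varepsilon>0$, infinitely many $n$ satisfy $\max_i|f_i(x_n-x)|<\varepsilon$.

Requiring the limits $\lim f(x_n)$ to exist turns ROS into ROS + ACA₀. Parts A(1)–(3) also apply to that version.

We use the standard compactness facts of WKL₀ [17, IV.1 and VIII.2]: bounded König's lemma holds, Π⁰₁ formulas are closed under existential set quantifiers, and Π⁰₁ choice holds. These facts apply to functionals. Indeed, functionals are coded by the members of a Π⁰₁ class, using signed-digit expansions of their values on the countable dense subspace.

For a binary string $s$ and a set $A$, let $[s,A]$ be the set of binary strings $t\supseteq s$ such that $n\in A$ whenever $n\ge|s|$ and $t(n)=1$.

### Patterns

Fix a bounded sequence $(x_n)$ and a pair $\pi=(p,q)$ of rationals with $p<q$. A *pattern* is a finite partial function $\sigma$ from ℕ to $\{0,1\}$. A functional $f$ *realizes* $\sigma$ if

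$$\sigma(n)=0\Rightarrow f(x_n)\le p,\qquad \sigma(n)=1\Rightarrow f(x_n)\ge q.$$

A pattern is *consistent* if some functional realizes it. This is Π⁰₁ in WKL₀, so it is absolute between models of WKL₀ with the same first-order part. A set is *shattered* if every pattern whose domain lies in it is consistent.

We say that $f$ *oscillates on $G$ across $\pi$* if each of $f(x_n)<p$ and $f(x_n)>q$ holds for infinitely many $n\in G$.

**Lemma 2.1** (WKL₀ + BΣ⁰₂).

(a) *An infinite shattered set indexes an ℓ₁-subsequence.*

(b) *$(x_n)_{n\in G}$ is weakly Cauchy if and only if no functional oscillates on $G$ across any pair.*

*Proof.* (a) Given coefficients $a_n$, let $f$ realize their sign pattern and let $f'$ realize the opposite pattern. Then
$$2\Big\|\sum a_nx_n\Big\|\ge(f-f')\Big(\sum a_nx_n\Big)\ge(q-p)\sum|a_n|.$$

(b) The forward direction is clear. Conversely, fix $f$ and $\varepsilon$. Choose finitely many pairs such that any two values $f(x_n)$ at distance at least $\varepsilon$ lie strictly on opposite sides of one of the pairs. For each pair, some tail of $G$ does not contain values on both sides. By BΣ⁰₂, one tail works for all these pairs. ∎

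### Ideals

A *closed class* is a Π⁰₁ class of sets, with parameters allowed. An *ideal* $\mathcal I$ is a uniformly Π⁰₁ sequence $(\mathcal K_j)$ of closed classes that includes the classes $\{[0,N)\}$ for all $N$.

For a finite sequence $c=(j_0,\dots,j_{k-1})$, a set $A$ is *$c$-covered* if $A\subseteq\bigcup_{i<k}B_i$ for some sets $B_i\in\mathcal K_{j_i}$. In WKL₀ this is Π⁰₁, and it holds if all finite subsets of $A$ are $c$-covered.

A set is *small* if it is $c$-covered for some $c$, and *positive* otherwise. Smallness is Σ⁰₂. In WKL₀ + BΣ⁰₂, the union of a finite sequence of small sets is small. The ideal is *proper* if ℕ is positive.

We prove all our upper bounds for the following principle.

> **R⁺.** If $(x_n)$ is bounded and has no ℓ₁-subsequence, and $\mathcal I$ is a proper ideal, then $(x_n)_{n\in G}$ is weakly Cauchy for some $\mathcal I$-positive set $G$.

**Lemma 2.2** (WKL₀). *R⁺ implies ROS and BFT.*

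*Proof.* For ROS, use the ideal of finite sets. For BFT, let $x$ be a weak cluster point. Adjoin to that ideal, for each rational $\varepsilon>0$, the closed class
$$\{B:\exists f\ \forall n\in B\ \ |f(x_n-x)|\ge\varepsilon\}.$$
The resulting ideal is proper, by Π⁰₁ choice and the definition of a weak cluster point. Let $G$ be given by R⁺. If a Cauchy sequence $(f(x_n-x))_{n\in G}$ did not tend to 0, it would eventually be bounded away from 0. Then $G$ would be small. ∎

The next lemma is the greedy construction that Monin and Patey use for minimal largeness classes [13].

**Lemma 2.3** (ACA₀). *Let $\mathcal I$ be a proper ideal and $(\mathcal K_j)$ a sequence of closed classes. There is a set $J$ such that adjoining all $\mathcal K_j$ with $j\in J$ to $\mathcal I$ gives a proper ideal, while further adjoining any $\mathcal K_j$ with $j\notin J$ gives an improper one.*

*Proof.* Consider $j=0,1,\dots$ in turn, and adjoin $\mathcal K_j$ if the result is proper. The test is arithmetical in the finite set of earlier decisions. The final ideal is proper because a cover uses only finitely many classes. ∎

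## 3. Failure in the hyperarithmetic sets

Let $S$ be a binary tree without dead ends, and let $[S]$ be its set of paths. We present $C([S])$ as the completion of the rational step functions. If $S$ is computable, this is a computable Banach space.

The following lemma is an effective form of a classical argument of Pełczyński [14].

**Lemma 3.1.** *If $(y_n)$ is an ℓ₁-sequence in $C([S])$, then $S$ has a perfect subtree arithmetical in $S$ and $(y_n)$.*

*Proof.* After a small perturbation, the $y_n$ are rational step functions. Let $\delta$ be their ℓ₁ constant.

Fix $N\ge2$ and weights $\lambda_{mn}\ge0$ for $m<n<N$, with sum 1. By averaging over all subsets, some $D\subseteq[0,N)$ separates pairs of total weight at least $1/2$. Add up the vectors $\pm\lambda_{mn}(y_m-y_n)$ over the separated pairs, always giving the index in $D$ the positive sign. No cancellation occurs, so the absolute values of the coefficients sum to at least 1. Hence some $t\in[S]$ satisfies
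$$\sum_{m<n<N}\lambda_{mn}|y_m(t)-y_n(t)|\ge\delta.$$

By the finite minimax theorem, there is a probability measure $\mu$ on $[S]$ with
$$\int|y_m-y_n|\,d\mu\ge\delta\tag{1}$$
for all $m<n<N$. By compactness, some $\mu$ satisfies (1) for all $m<n$. These measures form an effectively compact class relative to the data, so we may take $\mu$ arithmetical in the data.

If $\mu$ were purely atomic, a subsequence of $(y_n)$ would converge at every atom, and hence in $L_1(\mu)$. This contradicts (1). So the nonatomic part $\nu$ of $\mu$ is nonzero. It is arithmetical in $\mu$, because on cylinders
$$\nu(s)=\lim_{\eta\downarrow0}\ \lim_{k\to\infty}\ \sum_{u\supseteq s,\ |u|=k,\ \mu(u)<\eta}\mu(u).$$
The tree $\{s:\nu(s)>0\}$ is perfect. ∎

We identify paths through binary trees with subsets of ω.

**Proposition 3.2.** *There is a computable binary tree $S$ without dead ends such that:*

(i) *$|B\cap[0,N)|\le1+\log_2N$ for all $B\in[S]$ and $N\ge1$;*

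(ii) *$S$ has no hyperarithmetic perfect subtree;*

(iii) *for every infinite hyperarithmetic set $A$ there is a hyperarithmetic $B\in[S]$ such that $A\cap B$ and $A\setminus B$ are both infinite. If $A$ is arithmetical, $B$ can be taken arithmetical.*

*Proof.* Let $L$ be a computable linear order whose well-founded part has type $\omega_1^{CK}$ (Harrison [7]). Consider jump hierarchies along the predecessors of a point $a\in L$.

If $a$ is in the well-founded part, there is exactly one such hierarchy $H_a$, and it is hyperarithmetic. Every hyperarithmetic set is computable in some $H_a$, and every arithmetical set is computable in an arithmetical $H_a$. If $a$ is outside the well-founded part, any such hierarchy computes all hyperarithmetic sets, and so is not hyperarithmetic.

For $i=\langle a,e\rangle$, consider the pairs $(A,Y)$ such that $Y$ is a jump hierarchy below $a$ and $A=\Phi_e^Y$ is an infinite set. This class is Π⁰₂, uniformly in $i$. Let $w$ be the least-witness function for the Π⁰₂ condition, and put
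$$g(n)=2\langle Y(n),w(n)\rangle+A(n).$$
These functions $g$ are exactly the paths through a computable tree $T_i\subseteq\omega^{<\omega}$, obtained uniformly in $i$. We have $g\equiv_TY$ and $A=\{n:g(n)\text{ is odd}\}$. Each $T_i$ has at most one hyperarithmetic path.

For $g\in[T_i]$, define $B_g=\{b_0<b_1<\cdots\}$ as follows:

- $b_0=i$;
- $b_{2k+1}=2^c(2b_{2k}+1)$, where $c$ is the code of $g{\restriction}(b_{2k}+1)$;
- $b_{2k+2}$ is the second $n>2b_{2k+1}$ for which $g(n)$ is odd.

Then $B_g\equiv_Tg$. For each $k$, the first element of $A$ above $2b_{2k+1}$ is outside $B_g$ and the second is inside it. So $A\cap B_g$ and $A\setminus B_g$ are infinite.

Call a finite sequence $(b_j)$ *admissible* if $b_{j+1}>2b_j$ throughout, and each odd-indexed entry has the form $b_{2k+1}=2^c(2b_{2k}+1)$, where:

- $c$ codes a node $\tau_k\in T_{b_0}$ of length $b_{2k}+1$;
- if $k\ge1$, then $\tau_k$ extends $\tau_{k-1}$, and $b_{2k}$ is the second $n>2b_{2k-1}$ for which $\tau_k(n)$ is odd.

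Admissibility is decidable and passes to initial segments. Let $S$ consist of the binary strings whose ones form an admissible sequence. Appending 0 shows that $S$ has no dead ends. Its paths are the finite admissible sets and the sets $B_g$. This gives (i) and (iii).

A hyperarithmetic perfect subtree would have two distinct hyperarithmetic paths that are infinite sets with the same least element $i$. They would give two hyperarithmetic paths through $T_i$. This proves (ii). ∎

**Proof of Theorem A(1).** In $C([S])$, let $x_n(B)=1$ if $n\in B$ and $x_n(B)=0$ otherwise. By Lemma 3.1 and (ii), the space contains no hyperarithmetic ℓ₁-sequence.

Evaluation at $B$ is a functional computable from $B$. By (iii), both ARITH and HYP therefore satisfy that no subsequence of $(x_n)$ is weakly Cauchy. So ROS fails in both.

By (i), every functional $f$ satisfies $\sum_{n<N}|f(x_n)|\le1+\log_2N$. Hence each set $\{n:|f(x_n)|\ge\varepsilon\}$ has density zero, and 0 is a weak cluster point. So BFT fails too. Finally, HYP is a model of Σ¹₁-DC [17, VIII.4]. ∎

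**Proof of Theorem B(1).** Repeat the construction using only one point $a$, chosen in the well-founded part so that $H_a$ computes $0^{(\alpha)}$. Each $T_i$ now has at most one path, so $K=[S]$ is countable. By Lemma 3.1, $C(K)$ contains no ℓ₁-sequence. For every infinite $A\le_T0^{(\alpha)}$, evaluation at some $B_g$ oscillates on $A$. ∎

## 4. The proof in ATR₀

**Proof of Theorem A(2).** We prove R⁺. Let $(x_n)$ and $\mathcal I$ be given.

For each pair $\pi$, let $T_\pi$ be the tree of finite shattered sets, listed in increasing order. It is well-founded by Lemma 2.1(a). Let $L$ be the ordered sum of the Kleene–Brouwer orderings of these trees. It is a well-order, and we write its elements as $(\pi,F)$.

By arithmetical transfinite recursion on $a=(\pi,F)$, we define a set $P_a$ of patterns and *accept* a sequence of subsets of ℕ. Let $P_{<a}$ be the set of $\pi$-consistent patterns that lie in $P_b$ for all $b<a$ with first coordinate $\pi$. For each pattern $\sigma$ and each $i<2$, put
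$$W^a_{\sigma,i}=\{n\notin\operatorname{dom}\sigma:\ \sigma\cup\{(n,i)\}\in P_{<a}\}.$$

Consider the pairs $(\sigma,i)$ in turn. Accept $W^a_{\sigma,i}$ if it meets every finite intersection of previously accepted sets in a positive set. Otherwise accept its complement. Let $P_a$ be the set of $\sigma$ for which both $W^a_{\sigma,0}$ and $W^a_{\sigma,1}$ were accepted.

By induction, all finite intersections of accepted sets are positive. Indeed, if $D\cap W$ and $D'\setminus W$ are both small, then so is $D\cap D'$.

*Claim. If an infinite set $G$ is almost contained in every accepted set, then $(x_n)_{n\in G}$ is weakly Cauchy.*

Suppose $f$ oscillates on $G$ across $\pi$. We show by arithmetical transfinite induction that every pattern realized by $f$ lies in $P_a$, for all $a=(\pi,F)$. By the induction hypothesis, all such patterns lie in $P_{<a}$. So if $f$ realizes $\sigma$, each $W^a_{\sigma,i}$ contains infinitely many elements of $G$. Its complement was therefore not accepted, and $\sigma\in P_a$.

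In particular, the empty pattern lies in $P_{(\pi,\emptyset)}$. Let $F$ be the Kleene–Brouwer least node of $T_\pi$ such that every pattern with domain $F$ lies in $P_a$, where $a=(\pi,F)$. Choose $n$ above $F$ in all the accepted sets $W^a_{\sigma,i}$ with $\operatorname{dom}\sigma=F$.

Every pattern with domain $F'=F\cup\{n\}$ then lies in $P_{<a}$. Hence $F'\in T_\pi$, the node $F'$ precedes $F$, and all these patterns lie in $P_{(\pi,F')}$. This contradicts the choice of $F$ and proves the claim.

List the accepted sets as $D_0,D_1,\dots$ and the finite sequences as $c_0,c_1,\dots$. Choose a finite set $F_k\subseteq D_0\cap\dots\cap D_k$ that is not $c_k$-covered. Then $G=\bigcup_kF_k$ is positive and almost contained in every $D_i$. ∎

**Proof of Theorem B(2).** Let $V$ be any nonprincipal ultrafilter. We may run the recursion above by always accepting the side that lies in $V$, and the claim still holds. So it suffices to find $V$ such that, for every countable subfamily of $V$, some infinite $G\not\ge_TC$ is almost contained in all its members.

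Let $\mathcal K_{t,e}$ be the class of sets $B$ such that no two strings in $[t,B]$, used as oracles, give $\Phi_e$ conflicting outputs. Apply Lemma 2.3 to these classes and the ideal of finite sets. Let $V$ be an ultrafilter containing no small set of the resulting ideal.

If $\mathcal K_{t,e}$ was adjoined, then $V\cap\mathcal K_{t,e}=\emptyset$. Otherwise ω has a finite cover by members of $\mathcal K_{t,e}$ and of classes in the ideal. The covers using the same list of classes form a nonempty parameter-free Π⁰₁ class. By the cone avoidance basis theorem [9], one such cover does not compute $C$. One of its pieces lies in $V$, and that piece must belong to $\mathcal K_{t,e}$. So there is $B\in V\cap\mathcal K_{t,e}$ with $B\not\ge_TC$.

Build $G$ using pairs $(t,A)$ with $A\in V$, keeping all later initial segments in $[t,A]$. At step $e$, shrink $A$ into the $e$-th member of the subfamily and add an element to $t$. Then proceed as follows.

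- If $V\cap\mathcal K_{t,e}=\emptyset$, extend $t$ within $[t,A]$ so that $\Phi_e^t$ disagrees with $C$.
- Otherwise replace $A$ by $A\cap B$, with $B$ as above. Then $\Phi_e^G$, if total, is computable from $B$.

In both cases $\Phi_e^G\ne C$. ∎

## 5. Conservation over ACA₀

Let $\mathcal M\subseteq\mathcal N$ be models of RCA₀ with the same first-order part. Call the extension *faithful* if every subtree of $\mathbb N^{<\mathbb N}$ in $\mathcal M$ that has a path in $\mathcal N$ has a path in $\mathcal M$.

Using least-witness functions, one sees that statements $\exists X\,\theta$ with $\theta\in\Pi^0_2$ are absolute in faithful extensions. Between models of ACA₀, all Σ¹₁ statements are absolute, by the Kleene normal form theorem.

**Lemma 5.1.** *Let $\mathsf T$ be ACA₀ or WKL₀ + IΣ⁰₂. Suppose every instance of R⁺ in a countable model of $\mathsf T$ has a solution in a countable faithful extension satisfying $\mathsf T$. Then every countable model of $\mathsf T$ has a faithful extension satisfying $\mathsf T$ + R⁺.*

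*Proof.* Iterate ω times, with bookkeeping over all instances, and take the union. The union is faithful over every stage. It satisfies $\mathsf T$ because the axioms of $\mathsf T$ are Π¹₂.

An instance in the union is an instance at every stage containing its data, so it receives a solution $G$ at some stage. This solution persists. Positivity is arithmetical, and the existence of a functional oscillating on $G$ across a given pair has the form $\exists X\,\Pi^0_2$. ∎

**Proposition 5.2.** *The hypothesis of Lemma 5.1 holds for ACA₀.*

*Proof.* Let $\mathcal M\models$ ACA₀ be countable, and let $(x_n),\mathcal I$ be an instance in $\mathcal M$.

**Step 1: an ultrafilter.** Enumerate externally all sequences of closed classes coded in $\mathcal M$. Apply Lemma 2.3 to each in turn, obtaining increasing proper ideals $\mathcal I=\mathcal I_0,\mathcal I_1,\dots$, each coded in $\mathcal M$. Let $U$ be the collection of sets in $\mathcal M$ that are positive for every $\mathcal I_k$.

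Given a sequence of sets $(A_j)\in\mathcal M$, consider the stage $k$ that treats the classes $\{A_j\}$. For each $j$, either $A_j$ or its complement is $\mathcal I_k$-small. By properness, the other one is in $U$. Since $k$ does not depend on $j$, we obtain:

**(U1)** $U$ is a nonprincipal ultrafilter on the sets of $\mathcal M$, closed under intersections of $\mathcal M$-finite sequences. Every $\mathcal M$-finite cover of ℕ has a member in $U$.

We also have:

**(U2)** For every sequence $(\mathcal K_j)$ of closed classes in $\mathcal M$, the set $\{j:U\cap\mathcal K_j\ne\emptyset\}$ belongs to $\mathcal M$.

In fact this set is the complement of the set $J$ chosen for that sequence. If $j\in J$, all members of $\mathcal K_j$ become small. If $j\notin J$, then ℕ has a finite cover by small sets and members of $\mathcal K_j$, and (U1) applies.

**Step 2: definability of forcing.** Force with pairs $(s,A)$, where $s$ is a binary string and $A\in U$. Put $(t,B)\le(s,A)$ if $t\in[s,A]$ and $B\subseteq A$. A generic filter meets all dense sets definable over $(\mathcal M,U)$, and its strings determine a set $G$.

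A condition *forces* an arithmetical statement about $G$, with parameters in $\mathcal M$, if the statement holds for every generic filter containing the condition. As usual, every true statement is forced by some condition in the filter.

We claim that for every arithmetical formula $\varphi$, the set
$$D_\varphi=\{(s,\bar u):\exists A\in U\ \ (s,A)\Vdash\varphi(\bar u)\}$$
belongs to $\mathcal M$. Conditions with the same string are compatible. Hence
$$\text{some extension of }(s,A)\text{ forces }\varphi(\bar u)\iff\exists t\in[s,A]\ \ (t,\bar u)\in D_\varphi.\tag{2}$$

We argue by induction on $\varphi$. Atomic formulas are immediate, since $(s,A)$ forces $u\in G$ exactly when $u<|s|$ and $s(u)=1$. Also $D_{\varphi\wedge\psi}=D_\varphi\cap D_\psi$.

By (2), $(s,A)$ forces $\forall v\,\neg\varphi(\bar u,v)$ exactly when no $t\in[s,A]$ and $v$ satisfy $(t,\bar u,v)\in D_\varphi$. This is a closed condition on $A$, uniformly in $(s,\bar u)$. So (U2) gives $D_{\forall v\neg\varphi}\in\mathcal M$. These operations generate all arithmetical formulas up to logical equivalence, which proves the claim.

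By (2), for each condition $r$ the set
$$\operatorname{Poss}(r,\varphi)=\{\bar u:\text{some extension of }r\text{ forces }\varphi(\bar u)\}$$
also belongs to $\mathcal M$.

**Step 3: the extension.** Let $\mathcal N$ consist of the sets arithmetically definable from $G$ and parameters in $\mathcal M$.

If $r$ forces $\varphi(a)$, then $\operatorname{Poss}(r,\varphi)$ has a least element $b$. An extension of $r$ forcing $\varphi(b)$ forces $b$ to be the least witness. So arithmetical induction is preserved, and $\mathcal N\models$ ACA₀.

Suppose $r$ forces that an arithmetically defined function $\dot g$ is a path through a tree $T\in\mathcal M$. Then $\operatorname{Poss}(r,\ \tau\subset\dot g)$ is a nonempty subtree of $T$ without dead ends. It has a path in $\mathcal M$. Thus the extension is faithful.

The set $G$ is $\mathcal I$-positive. Indeed, given $(s,A)$ and $c$, some finite subset of $A\setminus[0,|s|)$ is not $c$-covered, and we can add that subset to $s$.

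**Step 4: no new functional oscillates.** Suppose that $r$ forces an arithmetically defined functional $\dot f$ to oscillate on $G$ across $\pi$. Put
$$P=\operatorname{Poss}(r,\ \dot f\text{ realizes }\sigma)\in\mathcal M.$$
The empty pattern is in $P$. Every pattern in $P$ is consistent in some generic extension, and hence in $\mathcal M$. For $\sigma\in P$ and $i<2$, let
$$W_{\sigma,i}=\{n\notin\operatorname{dom}\sigma:\ \sigma\cup\{(n,i)\}\in P\}.$$

We claim that $W_{\sigma,i}\in U$. Suppose not, and choose $(t,B)\le r$ forcing that $\dot f$ realizes $\sigma$. Then $(t,B\setminus W_{\sigma,i})$ is a condition. Take a generic set $G'$ through it.

The corresponding functional realizes $\sigma$ and oscillates on $G'$. So it realizes $\sigma\cup\{(n,i)\}$ for some $n\in G'$ beyond $|t|$ and $\operatorname{dom}\sigma$. Some extension of $r$ forces this, and so $n\in W_{\sigma,i}$. But every element of $G'$ beyond $|t|$ lies outside $W_{\sigma,i}$. This proves the claim.

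Now work in $\mathcal M$. Suppose that all patterns with domain $F$ lie in $P$. By (U1), some $n$ above $F$ belongs to every $W_{\sigma,i}$ with $\operatorname{dom}\sigma=F$. Then all patterns with domain $F\cup\{n\}$ lie in $P$. Recursion with parameter $P$ produces an infinite shattered set in $\mathcal M$.

By Lemma 2.1(a), this contradicts the assumption on $(x_n)$. So $G$ is a solution in $\mathcal N$. ∎

**Proof of Theorem A(3).** Suppose ACA₀ does not prove $\forall X\,\psi(X)$, where $\psi$ is Σ¹₁. Take a countable model of ACA₀ containing a set $X$ with $\neg\psi(X)$. It has a faithful extension satisfying ACA₀ + R⁺, and $\neg\psi(X)$ still holds there. ∎

## 6. Rosenthal's theorem without the Turing jump

Over WKL₀, the set $P$ of Step 4 need not exist. We replace it by a finite lemma that locates a shattered set within computable bounds.

A family of finite sets is *$k$-colourable* if some $k$-colouring of the points makes no member monochromatic. A pattern *splits* a set if it takes both values on that set. Put
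$$\kappa(N)=2\cdot3^N,\qquad\rho(N)=\kappa(N)^{2^{3^N}}.$$

**Lemma 6.1** (RCA₀). *Let $N_0<\dots<N_m$ and $I_j=[N_j,N_{j+1})$. For each $j<m$, let $\mathcal H_j$ be a family of nonempty subsets of $I_j$ that is not $\rho(N_j)$-colourable. Let $Q$ be a set of patterns on $[0,N_m)$, closed under restriction.*

*Suppose that for every choice of $v_j\in\mathcal H_j$ $(j<m)$, some pattern in $Q$ splits all the $v_j$. Then there are $n_j\in I_j$ such that $Q$ contains every pattern with domain $\{n_0,\dots,n_{m-1}\}$.*

*Proof.* By downward recursion we define sets $Q_j$ of patterns on $[0,N_j)$, each closed under restriction. Put $Q_m=Q$.

Given $Q_{j+1}$ and $v\in\mathcal H_j$, let $Q_j^v$ be the set of patterns $\sigma$ on $[0,N_j)$ such that
$$\forall i<2\ \exists n\in v\quad\sigma\cup\{(n,i)\}\in Q_{j+1}.$$
There are at most $2^{3^{N_j}}$ possible values of $Q_j^v$. We choose a value $Q_j$ for which
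$$\mathcal H'_j=\{v\in\mathcal H_j:Q_j^v=Q_j\}$$
is not $\kappa(N_j)$-colourable. Such a value exists, since otherwise a product colouring would show that $\mathcal H_j$ is $\rho(N_j)$-colourable.

Pick $v_j\in\mathcal H'_j$ for each $j$, and a pattern in $Q$ that splits them all. By downward induction, its restriction to $[0,N_j)$ lies in $Q_j$. Hence $\emptyset\in Q_0$.

For $\sigma\in Q_j$ and $i<2$, the set
$$W_{\sigma,i}=\{n\in I_j:\sigma\cup\{(n,i)\}\in Q_{j+1}\}$$
meets every member of $\mathcal H'_j$. Some $n_j\in I_j$ lies in all these sets. Otherwise, colour each $n\in I_j$ by a pair $(\sigma,i)$ with $n\notin W_{\sigma,i}$. This uses at most $\kappa(N_j)$ colours and makes no member of $\mathcal H'_j$ monochromatic, which is impossible.

Thus both extensions of any $\sigma\in Q_j$ to $n_j$ lie in $Q_{j+1}$. Starting from $\emptyset\in Q_0$, the lemma follows by upward induction. ∎

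In the rest of this section, $\mathcal M[X]$ denotes the sets that are Δ⁰₁ in $X$ and parameters from $\mathcal M$. It satisfies RCA₀ + IΣ⁰₂ whenever the Σ⁰₂ least number principle holds relative to $X$ and those parameters.

We use two normal forms.

- A Π⁰₂ statement about $X$ can be written $\forall u\,\exists v\,R(X{\restriction}v,u)$, where $R\in\mathcal M$ is preserved under extension of the string.
- A function $h\in\mathcal M[X]$ can be written $\bigcup_vh_{X\restriction v}$. Here the partial functions $h_t$ are uniformly decidable in $\mathcal M$, grow as $t$ is extended, and take values at most $|t|$. We say that $t$ *computes $h$ up to $u$* if $h_t$ is defined on $[0,u]$.

The next lemma is the usual tree forcing argument of Jockusch–Soare and Harrington; compare [17, IX.2].

**Lemma 6.2.** *Every countable model $\mathcal M$ of RCA₀ + IΣ⁰₂ has a countable extension $\mathcal N\models$ WKL₀ + IΣ⁰₂ with the same first-order part, such that every function in $\mathcal N$ is bounded pointwise by a function in $\mathcal M$.*

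*Proof.* Force with the infinite subtrees in $\mathcal M$ of a given infinite binary tree. For a condition $T$ and a Π⁰₂ statement $\theta$ given by $R$, let $T_u=\{t\in T:\neg R(t,u)\}$.

If some $T_u$ is infinite, it forces $\neg\theta$. Otherwise $T$ forces $\theta$, and the function sending $u$ to the first empty level of $T_u$ belongs to $\mathcal M$. Applied to the statement that $h$ is total, this gives the required bound on $h$.

The first alternative is Σ⁰₂. For a formula $\theta(w)$, take the least $w$ for which it occurs, if there is one. The corresponding subtree forces $w$ to be the least counterexample. If there is no such $w$, then $T$ forces $\forall w\,\theta(w)$. So IΣ⁰₂ is preserved. Iterate ω times to treat all trees. ∎

**Proposition 6.3.** *The hypothesis of Lemma 5.1 holds for WKL₀ + IΣ⁰₂.*

*Proof.* Let $(x_n),\mathcal I$ be an instance in a countable model $\mathcal M$ of this theory.

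Conditions are triples $(s,A,\mathcal J)\in\mathcal M$, where $\mathcal J$ is an ideal and $A$ is $\mathcal J$-positive. A condition $(t,B,\mathcal J')$ extends $(s,A,\mathcal J)$ if $t\in[s,A]$, $B\subseteq A$, and every $\mathcal J$-small set is $\mathcal J'$-small. Let $G$ be generic below $(\emptyset,\mathbb N,\mathcal I)$. As before, $G$ is $\mathcal I$-positive.

**Step 1: deciding Π⁰₂ statements.** For $\theta\equiv\forall u\,\exists v\,R(G{\restriction}v,u)$, consider the closed classes
$$\mathcal K_{t,u}=\{B:\text{no }t'\in[t,B]\text{ satisfies }R(t',u)\}.$$
Say that $(s,A,\mathcal J)$ *secures* $\theta$ if all members of $\mathcal K_{t,u}$ are $\mathcal J$-small, for all $t\in[s,A]$ and all $u$. This property passes to extensions. It makes it dense to find a witness for each $u$, so it implies $\theta(G)$.

Given $(s,A,\mathcal J)$, adjoin all these classes to $\mathcal J$. If $A$ remains positive, we obtain an extension securing $\theta$. Otherwise $A$ is covered by a $\mathcal J$-small set and finitely many members of these classes. Then some $B\in\mathcal K_{t,u}$ with $t\in[s,A]$ has $\mathcal J$-positive intersection with $A$. The extension $(t,A\cap B,\mathcal J)$ forces $\neg\theta$.

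Hence every true Π⁰₂ statement about $G$ is secured by a condition in the generic filter.

**Step 2: induction.** Given $\theta(w)$ and a condition $(s,A,\mathcal J)$, obtain $\mathcal J_w$ from $\mathcal J$ by adjoining the classes for all $\theta(w')$ with $w'<w$.

If $A$ is positive for every $\mathcal J_w$, adjoining all the classes secures every $\theta(w)$. Otherwise, by IΣ⁰₂, there is $w$ such that $A$ is $\mathcal J_w$-positive and $\mathcal J_{w+1}$-small. Step 1 then gives an extension of $(s,A,\mathcal J_w)$ forcing $w$ to be the least counterexample.

So $\mathcal M[G]\models$ RCA₀ + IΣ⁰₂. Let $\mathcal N$ be the extension of $\mathcal M[G]$ given by Lemma 6.2.

**Step 3: faithfulness.** Suppose that a tree $T\in\mathcal M$ has a path in $\mathcal N$. The path is bounded by some $h\in\mathcal M[G]$. Let $R(t,u)$ say that $t$ computes $h$ up to $u$, and that $T$ has a node of length $u+1$ bounded by $h_t$.

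Some condition $(s,A,\mathcal J)$ secures the corresponding Π⁰₂ statement. Since $A$ is positive, a recursive search in $\mathcal M$ gives strings $t_0\subseteq t_1\subseteq\cdots$ in $[s,A]$ with $R(t_u,u)$. The function $\bigcup_uh_{t_u}\in\mathcal M$ bounds nodes of $T$ of every length. By bounded König's lemma, $T$ has a path in $\mathcal M$.

**Step 4: no new functional oscillates.** Suppose that $f\in\mathcal N$ oscillates on $G$ across $(p,q)$. By Lemma 6.2, there is $h\in\mathcal M[G]$ such that each set $G\cap[k,h(k))$ contains points $n,n'$ with $f(x_n)<p$ and $f(x_{n'})>q$.

Call a string $t$ *bad* if, for some $u$, it computes $h$ up to $u$ but no consistent pattern splits all the sets
$$E_{t,k}=\{n\in[k,h_t(k)):t(n)=1\},\qquad k\le u.$$
No initial segment of $G$ is bad, because consistency is absolute between $\mathcal M$ and $\mathcal N$. By genericity, there is a condition $(s,A,\mathcal J)$ such that $[s,A]$ contains no bad string. By Step 1, we may also assume that it secures the statement "for every $u$, some initial segment of $G$ computes $h$ up to $u$".

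Now work in $\mathcal M$. For $N\ge|s|$, call a nonempty finite set $v\subseteq A\setminus[0,N)$ *$N$-rich* if the following holds:

> For every $t\in[s,A]$ of length $N$, some $t'\in[t,v]$ of length at most $\max v+1$ computes $h$ up to $N$.

Richness is decidable. Every $\mathcal J$-positive subset of $A\setminus[0,N)$ contains an $N$-rich set, because the statement is secured and there are only finitely many strings $t$ to consider.

Every finite colouring of $A\setminus[0,N)$ has a positive colour class. So by WKL there is $N'>N$ such that the family of $N$-rich subsets of $[N,N')$ is not $\rho(N)$-colourable. We can find $N'$ by search. Starting from $N_0=|s|$, we obtain a sequence $N_0<N_1<\cdots$. Let $\mathcal H_j$ be the family of $N_j$-rich subsets of $I_j=[N_j,N_{j+1})$.

Fix $m\ge1$ and sets $v_j\in\mathcal H_j$ for $j<m$. Put $t_0=s$. Given $t_j$ of length $N_j$, use richness to extend it within $v_j$ so that it computes $h$ up to $N_j$. Pad the result with zeros to length $N_{j+1}$, and call it $t_{j+1}$.

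Then $t_m\in[s,A]$ computes $h$ up to $N_{m-1}$, and $h_{t_m}(N_j)\le N_{j+1}$ for each $j<m$. Hence $E_{t_m,N_j}\subseteq v_j$. Since $t_m$ is not bad, a consistent pattern splits all the $v_j$.

The consistent patterns on $[0,N_m)$ form a finite set, by bounded Π⁰₁ comprehension. Lemma 6.1 applies to this set. So for every $m$ there is a shattered set $\{n_0,\dots,n_{m-1}\}$ with $n_j\in I_j$.

Being shattered is Π⁰₁, and the sequence $(I_j)$ belongs to $\mathcal M$. By bounded König's lemma, $\mathcal M$ contains an infinite shattered set. By Lemma 2.1(a), this contradicts the assumption on $(x_n)$. So $G$ is a solution in $\mathcal N$. ∎

**Proof of Theorem A(4).** By Lemma 6.2, Proposition 6.3 and Lemma 5.1, every countable model of RCA₀ + IΣ⁰₂ extends to a model of WKL₀ + IΣ⁰₂ + R⁺ with the same first-order part. This gives Π¹₁-conservation.

For the second assertion, start with a countable ω-model of WKL₀ consisting of low sets, and take a faithful extension satisfying WKL₀ + R⁺. There is a computable subtree of $\omega^{<\omega}$ whose unique path has degree 0′. It has no path in the original model, and hence none in the extension. So the extension omits 0′. ∎

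## 7. A remaining question

By [11] and Theorem A(4), the first-order part of WKL₀ + ROS lies between BΣ₂ and IΣ₂. We have not determined it exactly. In particular, we leave open whether WKL₀ + ROS is Π⁰₂-conservative over primitive recursive arithmetic. A positive answer would be of interest for proof mining [10].
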